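# A short proof that layered superposition is GDoF-optimal for the three-user MISO broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gholami Davoodi and Jafar determined the generalized degrees of freedom (GDoF) region of the three-user MISO broadcast channel with finite precision channel knowledge at the transmitter, in a regime where simple layered superposition is optimal. We give a short, self-contained proof of their full theorem. For the converse, one likelihood-ratio estimate on the Gaussian channel replaces the deterministic model and the aligned image sets. For achievability, one closed-form allocation replaces twelve achievable regions and the elimination of their auxiliary variables.

## 1. Introduction

### 1.1 The model and the theorem

The model is that of [1]. Logarithms are natural, $x^+=\max(x,0)$, $[M]=\{1,\dots,M\}$, and $\rho=\sqrt P\ge 3$.

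A transmitter with $M\ge3$ antennas sends independent uniform messages $W_1,W_2,W_3$ over $n$ channel uses. Receiver $k$ wants $W_k$ and observes

$$
Y_k(t)=\sum_{m=1}^M \rho^{\alpha_{km}}G_{km}(t)X_m(t)+Z_k(t),\qquad t\in[n].
$$

The strengths $\alpha_{km}$ are fixed real numbers with $\alpha_{kk}\ge0$, and the noise is i.i.d. standard Gaussian. The input $X$ is a function of the messages and satisfies $\frac1n\sum_t\mathbb E X_m(t)^2\le1$ for each $m$. The messages, the noise and the fading array $G$ are independent. The receivers know $G$.

*Finite precision* means that there are constants $\Delta,\kappa\ge1$ such that $|G_{km}(t)|\le\Delta$, and any $\ell$ coefficients have joint density at most $\kappa^\ell$ given the others. The fading need not be independent or ergodic. We use the density bound only in the following form. If $G_1,\dots,G_n$ are distinct coefficients and $\psi_t\ge0$ are functions that may depend on the other coefficients, then

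$$
\mathbb E\Big[\prod_t\psi_t(G_t)\,\Big|\,\text{other coefficients}\Big]\le\prod_t\Big(\kappa\int_{-\Delta}^{\Delta}\psi_t(x)\,dx\Big). \tag{1}
$$

The *GDoF region* is the set of limits of $R(P)/\log\rho$ as $P\to\infty$, where $R(P)$ lies in the capacity region.

In *simple layered superposition* (SLS), messages are split into parts. For a set $S$ of users, *layer* $S$ carries parts belonging to users in $S$ and is decoded by all of them. The layers use independent i.i.d. Gaussian codebooks, and each antenna sends a fixed weighted sum of the codewords.

Put

$$
\delta_i=\max_m\alpha_{im},\qquad \delta_{ij}=\max_m(\alpha_{im}-\alpha_{jm})^+ .
$$

Let $\mathcal D$ be the set of $d\in\mathbb R_+^3$ such that, for every ordering $(i,j,k)$ of the users,

$$
\begin{aligned}
d_i&\le\delta_i,\\
d_i+d_j&\le\delta_i+\delta_{ji},\\
d_1+d_2+d_3&\le\delta_i+\delta_{ji}+\delta_{kj},\\
2(d_1+d_2+d_3)&\le\delta_i+\delta_k+\delta_{ij}+\delta_{ji}+\delta_{jk}+\delta_{ki}.
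\end{aligned}\tag{2}
$$

**Theorem** (Gholami Davoodi and Jafar [1, Theorem 1 and Remarks 1–2]). *The GDoF region is contained in $\mathcal D$. Suppose in addition that, for all $i,k\in[3]$ and $m\in[M]$,*

$$
\max(\alpha_{im},\alpha_{ki})\le\alpha_{ii},\qquad \alpha_{ki}+\alpha_{im}\le\alpha_{ii}+\alpha_{km}. \tag{3}
$$

*Then the GDoF region equals $\mathcal D$, and SLS achieves every point of it without time-sharing.*

### 1.2 Previous work

The converse in [1] passes to a deterministic channel and compares the output entropies of two receivers. That comparison is derived from a sum-set inequality of [3], which rests on the aligned image sets method of [2].

The most direct earlier route to such comparisons is the counting argument of [2, 4]. It discretizes the channel, reduces to a bounded input alphabet, and makes the input a function of one output. It then counts the codewords whose images collide at the other output.

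The achievability proof in [1, Sections 5–6 and Appendices D–H] uses twelve regions, each with fourteen auxiliary variables. The variables are eliminated by checking corner points case by case. A further case analysis matches the resulting regions to $\mathcal D$.

Later work on this regime [5, 6] cites the three-user theorem and continues to use aligned images bounds. I know of no other proof of the theorem.

### 1.3 What is new

Both difficult steps receive new proofs.

1. **The entropy comparison (Lemma 1)** is proved directly for the Gaussian channel under the average power constraint. It needs none of the three reductions above and no counting.
2. **The allocation of powers and rates (Lemma 3)** is one explicit formula, valid at every $d\in\mathcal D$. It is read off from the matrix $\alpha-\operatorname{diag}(d)$. It needs no variable elimination, corner points or convexity argument.

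The combination of Fano inequalities in Section 2.2 and the choice of five layers in Section 3 come from [1]. Beyond what is proved here, we use only textbook facts about entropy and random coding.

Several ideas have antecedents. Estimate (4) is a continuous form of the collision estimate in [2, 4]. Averaging a pairwise kernel over a random projection is the idea of Kaufman's proof of Marstrand's theorem [7], and pairwise bounds on mixture entropies appear in [8]. The variables $f_k,g_k$ of Section 3 play the role of the potentials used for power control in [9, 10].

## 2. The converse

For $S\subseteq[3]$, write $W_S=(W_k)_{k\in S}$. Signals written without a time index denote whole blocks.

### 2.1 Comparing two receivers

**Lemma 1.** *Let $i\ne j$ and $S\subseteq[3]$. Put $K=(M+1)\Delta\kappa\rho^{\delta_{ij}}$ and $L=\log(2+M\Delta\rho^{\delta_i})$. Then*

$$
h(Y_i\mid W_S,G)-h(Y_j\mid W_S,G)\le n\log(8eKL)=n\big(\delta_{ij}\log\rho+O(\log\log\rho)\big).
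$$

*Proof.* Write $Y_k=A_kX+Z_k$, where the linear map $A_k$ involves only the coefficients of receiver $k$. Given $W_S$, draw $X'$ from the conditional law of $X$, independently of everything else. Let $\mathbb E'$ average over $X'$ alone, and let $\varphi$ be the standard normal density. Given $(W_S,G)$, the density of $Y_k$ is

$$
p_k(y)=\mathbb E'\prod_t\varphi\big(y(t)-(A_kX')(t)\big).
$$

This is a finite Gaussian mixture with bounded means, so both entropies are finite. Their difference equals $\mathbb E\log\big(p_j(Y_j)/p_i(Y_i)\big)$.

*Step 1: average over the fading of receiver $j$.* Let $\mathbb E_j$ be the expectation over the coefficients of receiver $j$, conditional on the messages, $X'$, the noise and all other coefficients. Put $D=X-X'$, and let

$$
v_t=\max_m\rho^{\alpha_{jm}}|D_m(t)|
$$

be attained at $m=m_t$. By the definition of $\delta_{ij}$,

$$
|(A_iD)(t)|\le M\Delta\rho^{\delta_{ij}}v_t .
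$$

The quantity $Y_j(t)-(A_jX')(t)=Z_j(t)+(A_jD)(t)$ is an affine function of $G_{jm_t}(t)$ with slope $\pm v_t$. Apply (1) to these $n$ coefficients, using $\varphi\le\frac12$ and $\int\varphi=1$. With $1/0=\infty$, this gives

$$
\mathbb E_j\prod_t\varphi\big(Y_j(t)-(A_jX')(t)\big)
\le\prod_t\kappa\min\Big(\Delta,\frac1{v_t}\Big)
\le\prod_t\frac{K}{1+|(A_iD)(t)|}. \tag{4}
$$

Since $Y_i-A_iX'=Z_i+A_iD$, we also have

$$
1+|Y_i(t)-(A_iX')(t)|\le\big(1+|Z_i(t)|\big)\big(1+|(A_iD)(t)|\big).
$$

Insert this in (4) and average over $X'$. The result is

$$
\mathbb E_j\,p_j(Y_j)\le K^n\,\Gamma\,q(Y_i), \tag{5}
$$

where, with $\varepsilon=1/L$,

$$
\Gamma=\prod_t\big(1+|Z_i(t)|\big)\big(1+|Y_i(t)|\big)^{\varepsilon},
\qquad
q(y)=\mathbb E'\prod_t\frac{(1+|y(t)|)^{-\varepsilon}}{1+|y(t)-(A_iX')(t)|}.
$$

The factors with exponent $\varepsilon$ cancel in (5). Their purpose is to make $q$ integrable.

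*Step 2: bound $q$ and $\Gamma$.* For $x,z>0$ we have $x^{-1}z^{-\varepsilon}\le x^{-1-\varepsilon}+z^{-1-\varepsilon}$. Also $\int_{\mathbb R}(1+|y|)^{-1-\varepsilon}dy=2L$. Integrating one coordinate at a time gives

$$
\int_{\mathbb R^n}q(y)\,dy\le(4L)^n .
$$

Next, $\mathbb E|Z_i(t)|\le1$, and the power constraint gives $\frac1n\sum_t\mathbb E|Y_i(t)|\le1+M\Delta\rho^{\delta_i}$. By concavity of the logarithm,

$$
\mathbb E\log\Gamma\le n(\log2+\varepsilon L)=n\log(2e).
$$

*Step 3: apply Jensen's inequality.* Neither $\Gamma$ nor $p_i(Y_i)$ involves the coefficients of receiver $j$. Therefore (5) yields

$$
\mathbb E\,\frac{p_j(Y_j)}{\Gamma\,p_i(Y_i)}\le K^n\,\mathbb E\,\frac{q(Y_i)}{p_i(Y_i)}=K^n\,\mathbb E\!\int q(y)\,dy\le(4KL)^n .
$$

The equality holds because, given $(W_S,G)$, the function $q$ is fixed and $Y_i$ has density $p_i$. Hence

$$
\mathbb E\log\frac{p_j(Y_j)}{p_i(Y_i)}\le\mathbb E\log\Gamma+\log\mathbb E\,\frac{p_j(Y_j)}{\Gamma\,p_i(Y_i)}\le n\log(8eKL).\qquad\blacksquare
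$$

### 2.2 The outer bound

Take a sequence of codes with rates $R_k=d_k\log\rho$ and vanishing error probability. Put

$$
H_k(S)=\frac{h(Y_k\mid W_S,G)-h(Z_k)}{n\log\rho}=\frac{I(X;Y_k\mid W_S,G)}{n\log\rho}\ge0 .
$$

We write $ij$ for $\{i,j\}$, and similarly for other sets. The symbol $\lesssim$ denotes an inequality up to $O(\log\log\rho/\log\rho)$ and a term that vanishes as $n\to\infty$. For distinct $i,j,k$:

- **(a)** $H_i(\varnothing)\lesssim\delta_i$, because the Gaussian law maximizes entropy at given power.
- **(b)** $d_i+H_i(S\cup i)\lesssim H_i(S)$ for $i\notin S$, by Fano's inequality.
- **(c)** $H_j(S)\lesssim H_i(S)+\delta_{ji}$, by Lemma 1.
- **(d)** $H_j(\varnothing)+H_j(ik)\le H_j(i)+H_j(k)$, because independence of the messages gives $I(W_i;Y_j\mid G)\le I(W_i;Y_j\mid W_k,G)$.

Alternating (b) and (c) gives, in turn,

$$
d_i+H_i(i)\lesssim H_i(\varnothing),
$$

$$
d_i+d_j+H_j(ij)\lesssim d_i+H_j(i)\lesssim H_i(\varnothing)+\delta_{ji}, \tag{6}
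$$

$$
d_1+d_2+d_3\lesssim H_i(\varnothing)+\delta_{ji}+\delta_{kj}. \tag{7}
$$

Together with (a), these give the first three inequalities in (2).

For the fourth, note that $d_j\lesssim H_j(ik)$ by (b). Now use (d), then (6) and (a) twice:

$$
d_1+d_2+d_3+H_j(\varnothing)\lesssim\big(d_i+H_j(i)\big)+\big(d_k+H_j(k)\big)\lesssim\delta_i+\delta_{ji}+\delta_k+\delta_{jk}.
$$

For the ordering $(j,i,k)$, inequality (7) reads

$$
d_1+d_2+d_3\lesssim H_j(\varnothing)+\delta_{ij}+\delta_{ki}.
$$

Adding the last two inequalities cancels $H_j(\varnothing)$ and gives the fourth inequality in (2). Letting $n\to\infty$ and then $\rho\to\infty$ shows that the GDoF region is contained in $\mathcal D$.

## 3. Achievability

Assume (3) and use only the first three antennas. Relabel users and antennas simultaneously so that

$$
\alpha_{12}=\max\{\alpha_{km}:k,m\in[3],\ k\ne m\}. \tag{8}
$$

We use the five layers $123,\ 12,\ 1,\ 2,\ 3$. Any two of them are nested or disjoint.

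A *design* consists of nonnegative numbers: a size $r_S$ for each layer, an interference floor $f_k$ for each receiver, and a power back-off $g_m$ for each antenna. Call it *admissible* if the numbers

$$
B_{km}=f_k+g_m+\sum_{S\ni k,m}r_S
$$

satisfy $B_{kk}\le\alpha_{kk}$ for all $k$, and $B_{km}\ge\alpha_{km}$ for all $k\ne m$.

### 3.1 Admissible designs can be decoded

**Lemma 2.** *Given an admissible design, SLS delivers each layer $S$ to all users in $S$ at rate $(r_S\log\rho-C)^+$, where $C$ depends only on $\Delta$ and $\kappa$.*

*Proof.* Let $V_S$ be the codeword of layer $S$, from an i.i.d. standard Gaussian codebook. Put $\sigma_S=\sum_{S'\supsetneq S}r_{S'}$ and send

$$
X_m=\tfrac12\sum_{S\ni m}\rho^{-g_m-\sigma_S}V_S .
$$

Each antenna has mean power at most $3/4$. The block therefore violates the power constraint with vanishing probability. In that event, send zero and count an error.

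Fix a receiver $k$. Layer $S$ reaches it with a gain $c_S(t)$ of magnitude at most $\frac32\Delta\rho^{\ell_S}$, where

$$
\ell_S=\max_{m\in S}(\alpha_{km}-g_m)-\sigma_S .
$$

The receiver decodes and subtracts the layers containing $k$, largest set first. Suppose it has reached layer $S$. Since $B_{kk}\le\alpha_{kk}$,

$$
\ell_S-r_S\ge\alpha_{kk}-g_k-\sum_{S'\ni k}r_{S'}\ge f_k\ge0 .
$$

Every other remaining layer $S'$ satisfies $\ell_{S'}\le\ell_S-r_S$, for one of two reasons.

- If $S'\subsetneq S$, then $\sigma_{S'}\ge\sigma_S+r_S$, and the maximum in $\ell_{S'}$ is over fewer antennas.
- If $k\notin S'$, take any $m\in S'$. Every layer containing both $k$ and $m$ strictly contains $S'$. So $\alpha_{km}\le B_{km}\le f_k+g_m+\sigma_{S'}$, which gives $\ell_{S'}\le f_k$.

Thus interference and noise together have standard deviation $\nu(t)=O(\rho^{\ell_S-r_S})$.

The rest is standard random coding, which we include because the fading need not be ergodic. Let $m$ attain the maximum in $\ell_S$. Then $c_S(t)=\frac12\rho^{\ell_S}(G_{km}(t)+\xi_t)$, where $\xi_t$ involves only coefficients of other antennas. Given $G$, and averaged over the codebooks, the interference is Gaussian and independent over time. If layer $S$ has rate $R$, the union–Bhattacharyya bound on its conditional error probability is

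$$
e^{nR}\prod_t\Big(1+\frac{c_S(t)^2}{2\nu(t)^2}\Big)^{-1/2}\le e^{nR}\prod_t\frac{C_1\rho^{-r_S}}{|G_{km}(t)+\xi_t|},
$$

where $C_1$ depends only on $\Delta$.

A probability is at most its square root, and $\int_{-\Delta}^{\Delta}|x+\xi|^{-1/2}dx\le4\sqrt\Delta$. By (1), the average error probability is therefore at most

$$
\big(16\,C_1\Delta\kappa^2\,e^{R}\rho^{-r_S}\big)^{n/2}.
$$

For a suitable $C$, this tends to zero whenever $R\le r_S\log\rho-C$. A layer of rate zero has one codeword and is never in error. A union bound over the decoding steps completes the proof. $\blacksquare$

### 3.2 One design for each point of $\mathcal D$

**Lemma 3.** *For every $d\in\mathcal D$ there is an admissible design whose deficits $x_k=(d_k-r_k)^+$ satisfy*

$$
x_3\le r_{123},\qquad x_1+x_2+x_3\le r_{123}+r_{12}. \tag{9}
$$

*Proof.* Let $N=(\alpha_{km})_{k,m\in[3]}-\operatorname{diag}(d)$, and let $T$ be its trace.

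*Step 1: restate the outer bound.* By (3), $\delta_i=\alpha_{ii}$ and $\delta_{ij}=\alpha_{ii}-\alpha_{ji}$. The four inequalities in (2) become

$$
N_{ii}\ge0,\quad N_{ij}+N_{kk}\le T,\quad N_{ij}+N_{jk}\le T,\quad N_{ij}+N_{ji}+N_{ik}+N_{kj}\le2T. \tag{10}
$$

The first gives $N_{ii}+N_{jj}\le T$. The third, with (8), gives

$$
N_{31}+N_{13}\le N_{31}+N_{12}\le T,\qquad N_{32}+N_{23}\le N_{12}+N_{23}\le T.
$$

These bounds can be summarized in one rule.

> $(\ast)$ Two entries of $N$ in different rows and different columns have sum at most $T$, except possibly for the pair $N_{12},N_{21}$.

*Step 2: bound $N$ by a matrix of the shape of $B$.* Let $\mu=N_{ab}$ be a largest entry of the upper-left $2\times2$ block of $N$. Here $a=b$ is allowed. Put $a'=3-a$ and $b'=3-b$, and define

$$
\tau=T-\mu,\qquad f=(N_{a3}-\tau)^+,\qquad g=(N_{3b}-\tau)^+,\qquad u=\mu-f-g. \tag{11}
$$

Expanding the positive parts gives

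$$
\begin{gathered}
f+u=\min(\mu,\,T-N_{3b}),\qquad g+u=\min(\mu,\,T-N_{a3}),\\
u=\min(\mu,\ T-N_{a3},\ T-N_{3b},\ 2T-\mu-N_{a3}-N_{3b}).
\end{gathered}\tag{12}
$$

We claim that, entry by entry,

$$
\begin{pmatrix}N_{ab}&N_{ab'}&N_{a3}\\ N_{a'b}&N_{a'b'}&N_{a'3}\\ N_{3b}&N_{3b'}&N_{33}\end{pmatrix}
\le
\begin{pmatrix}f+g+u&f+u&f+\tau\\ g+u&u&\tau\\ g+\tau&\tau&\tau\end{pmatrix}. \tag{13}
$$

- The bounds on $N_{ab}$, $N_{a3}$ and $N_{3b}$ hold by (11).
- For $N_{a'3}$, $N_{3b'}$ and $N_{33}$, pair the entry with $N_{ab}$ in $(\ast)$.
- The entries $N_{ab'}$ and $N_{a'b}$ are at most $\mu$. Pair them with $N_{3b}$ and $N_{a3}$, respectively, and use (12).
- In the same way, $N_{a'b'}$ is at most each of the first three terms in the formula for $u$. The fourth term requires $N_{ab}+N_{a'b'}+N_{a3}+N_{3b}\le2T$. If $a=b$, apply $(\ast)$ twice. If $a\ne b$, this is the last inequality of (10) with $(i,j,k)=(a,b,3)$.

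This proves (13).

We also have $N_{a3},N_{3b}\le\alpha_{12}\le\mu$ by (8), and $N_{a3}+N_{3b}\le T$ by $(\ast)$. So the last three terms in the formula for $u$ are at least $\tau$, and

$$
u\ge\min(\mu,\tau). \tag{14}
$$

Set $f_a=f$ and $g_b=g$, and let all other floors and back-offs be zero. The slacks of (13) at the entries $N_{11},N_{22},N_{33}$ are

$$
y_i=f_i+g_i+u-N_{ii}\quad(i=1,2),\qquad y_3=\tau-N_{33}.
$$

They are nonnegative, and

$$
y_1+y_2+y_3=f+g+2u+\tau-T=u. \tag{15}
$$

In particular, $u\ge0$ and $\tau\ge N_{33}\ge0$.

*Step 3: truncate so that the layers fit.* Put

$$
s=\min(u,\alpha_{11},\alpha_{22}),\qquad \lambda=\min(\tau,s,\alpha_{33}),
$$

and complete the design by

$$
r_{123}=\lambda,\quad r_{12}=s-\lambda,\quad r_3=\alpha_{33}-\lambda,\quad r_i=\alpha_{ii}-f_i-g_i-s\ \ (i=1,2). \tag{16}
$$

Then $B_{kk}=\alpha_{kk}$ for every $k$. Three checks remain.

*The sizes are nonnegative.* Only $r_1$ and $r_2$ need an argument. If $i\in\{a,b\}$, then $f_i+g_i+s\le\mu\le\alpha_{ab}\le\alpha_{ii}$, using $d\ge0$ and (3). Otherwise $f_i=g_i=0$, and $s\le\alpha_{ii}$ by definition.

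*The design is admissible.* Let $k\ne m$ and $z=\alpha_{km}-f_k-g_m$. By (8) and (3),

$$
z\le\alpha_{12}\le\min(\mu,\alpha_{11},\alpha_{22}).
$$

If $\{k,m\}=\{1,2\}$, then $z\le u$ by (13), so $z\le s$. Otherwise $z\le\tau$ by (13), hence $z\le u$ by (14), and $z\le\alpha_{33}$ by (3). So $z\le\lambda$. In both cases $B_{km}\ge\alpha_{km}$.

*The deficits satisfy (9).* From (16),

$$
x_i=\big(y_i-(u-s)\big)^+\le y_i\quad(i=1,2),\qquad x_3=(\lambda-N_{33})^+\le\min(\lambda,y_3).
$$

If $x_1=x_2=0$, the deficits sum to at most $\lambda\le s$. Otherwise $x_i=y_i-(u-s)$ for some $i\in\{1,2\}$, and by (15) they sum to at most $u-(u-s)=s$. Since $r_{123}=\lambda$ and $r_{123}+r_{12}=s$, this proves (9). $\blacksquare$

### 3.3 End of the proof

Given $d\in\mathcal D$, take the design of Lemma 3. User $k$ places $\min(d_k,r_k)$ in its private layer. User 3 places its deficit $x_3$ in layer $123$. Users 1 and 2 place their deficits in layer $12$ and in what remains of layer $123$. By (9), everything fits.

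Each user draws on at most three layers. By Lemma 2, this single SLS scheme gives user $k$ the rate $(d_k\log\rho-3C)^+$. Hence $d$ is achieved without time-sharing. Together with Section 2, this proves the theorem. $\blacksquare$

**Example.** Take the example channel of [1] and a point of maximal sum GDoF:

$$
\alpha=\begin{pmatrix}1.2&1.1&0.9\\0.9&1.3&0.7\\0.7&0.9&1\end{pmatrix},\qquad d=(0.5,\,0.6,\,0.5).
$$

Here $T=1.9$ and $\mu=N_{12}=1.1$. Formulas (11) and (16) give $f_1=g_2=0.1$ and

$$
(r_{123},r_{12},r_1,r_2,r_3)=(0.8,\,0.1,\,0.2,\,0.3,\,0.2).
$$

Each deficit is $0.3$, and together they exactly fill the two shared layers.
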